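# An Oscillator Neural Network Storing Sparsely Coded Phase Patterns beyond the $1/(a|\ln a|)$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The storage capacity of oscillator neural networks with mean activity $a$ has been estimated to diverge as $1/(a|\ln a|)$, the same law as for neurons without spike timing. We prove that no choice of sinusoidal couplings exceeds this value, and we determine the exact asymptotic capacity and basin of attraction of the Hebbian rule. We then replace the sinusoid by a pulse lasting $1/Q$ of a period and let each synapse learn a single delay. For large $Q$ the capacity of this network is $\ln Q/[a\ln(Q/a)]$, which is optimal for its architecture. The logarithm thus disappears: the capacity is $1/(2a)$ at $Q\approx1/a$ and approaches $1/a$ for narrower pulses. Recall is proved for all times, with no assumption on the crosstalk noise.

---

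Observations of synchronized cortical activity [1] suggest that a memory may reside both in which neurons fire and in when they fire. Networks of phase oscillators [2] are a simple setting for this idea. Aoyagi and Nomura [3] added a silent state to such a network and stored $P=\alpha N$ patterns in which a fraction $a$ of the $N$ neurons is active. Treating the crosstalk as Gaussian and solving the resulting equations numerically, they found that the capacity $\alpha_c$ diverges as $1/(aL)$, where $L=\ln(1/a)$, and that the basins stay wide near saturation. Later work added threshold control and dilution [4], and an energy function and a spiking implementation [5].

Binary neurons, however, already have capacity $1/(2aL)$, according to mean-field theory, for both Hebbian and optimal weights [6–8]. Timing has therefore brought no gain in order. The rigorous results on sparse binary memories known to us concern activities of order $\ln N/N$ [9,10] or orders of magnitude [11]. Much larger capacities are possible with many-body interactions [10], at the cost of many more parameters.

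In this paper we ask whether timing can improve on $1/(aL)$ with pairwise synapses that have one strength and one phase lag each. We prove three results.

1. With narrow pulses and learned lags, the capacity is $\ln Q/[a\ln(Q/a)]$.
2. With sinusoidal coupling, no learning rule exceeds $1/(aL)$.
3. The Hebbian network of Ref. [3] with threshold $H$ has capacity $H^2/(aL)$ and critical overlap $H$.

The ratio of the first capacity to the second diverges whenever $a\to0$ and $Q\to\infty$.

Storing timing in selected delays is an old idea [12,13], and programmable delays are known to be more expressive than weights [14]. The closest earlier result is that of Miyoshi and Okada [15]. They found by statistical neurodynamics that keeping the strongest of many delayed synapses increases the capacity for dense binary sequences by the logarithm of the delay range. Our first result rests on the same extreme-value effect. The second has a recent analogue for Gaussian linear memories [16]. The constant in the third is the one suggested by a signal-to-noise argument, as in Ref. [6]. Our use of union bounds over all error configurations follows Ref. [17].

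Let us first write the model in a form that covers both kinds of coupling. Neuron $j$ is either silent, $W_j=0$, or fires at phase $\phi_j$, $W_j=e^{\mathrm i\phi_j}$. During one cycle, neuron $i$ receives

$$I_i(\phi)=\sum_{j\ne i}J_{ij}|W_j|\,\Gamma(\phi-\phi_j-\beta_{ij}).\tag{1}$$

All neurons are updated in parallel. Neuron $i$ fires at the phase that maximizes $I_i$ if the maximum is at least $H$, and is otherwise silent. Ties are broken by a fixed rule. For $\Gamma=\cos$ and $C_{ij}=J_{ij}e^{\mathrm i\beta_{ij}}$, this is the *sinusoidal network* of Refs. [3,4],

$$W_i(t+1)=\Theta(|h_i(t)|-H)\frac{h_i(t)}{|h_i(t)|},\qquad h_i=\sum_{j\ne i}C_{ij}W_j .\tag{2}$$

In the *pulse network*, the period is divided into $Q$ slots, and phases and lags are elements of $\mathbb Z_Q$. All strengths equal $J$, and

$$\Gamma(x)=\delta_{x,0}-1/Q .\tag{3}$$

The constant term is a uniform inhibition.

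The patterns are $\xi_i^\mu=A_i^\mu e^{\mathrm i\theta_i^\mu}$, with independent uniform phases and independent amplitudes equal to 1 with probability $a$ and 0 otherwise. The pulse network stores $x_i^\mu$, which is the slot nearest to $\theta_i^\mu$ if $A_i^\mu=1$ and "silent" otherwise. We write $X_i=(x_i^\mu)_{\mu\le P}$.

The Hebbian rule for the sinusoidal network is

$$C_{ij}=\frac1{aN}\sum_\mu\xi_i^\mu\bar\xi_j^\mu\qquad(i\ne j).\tag{4}$$

It places $\beta_{ij}$ at the maximum of $\sum_\mu A_i^\mu A_j^\mu\cos(\theta_i^\mu-\theta_j^\mu-\beta)$. For pulses we use a softened version of the same prescription. Let $n_{ij}(\beta)$ count the patterns in which $i$ and $j$ are active and $x_i^\mu-x_j^\mu=\beta$. The lags are drawn once, independently given the patterns, with probabilities $p_{ij}$, and we set

$$p_{ij}(\beta)=\frac{e^{\lambda n_{ij}(\beta)}}{\sum_{\beta'}e^{\lambda n_{ij}(\beta')}},\qquad \lambda=\ln Q\sqrt{\frac{Q}{a^2P}},\qquad J=\sqrt{\frac{\alpha Q}{2N\ln Q}} .\tag{5}$$

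The target of recall is a pattern chosen uniformly at random. For the rules (4) and (5) we may take it to be $\xi=\xi^1$, with active set $\mathcal A$. The overlap, activity and error of a state are

$$m(W)=\frac{|\xi^*W|}{aN},\qquad q(W)=\frac{\|W\|_1}{aN},\qquad d(W)=\min_\varphi\frac{\|W-e^{\mathrm i\varphi}\xi\|_1}{aN}.$$

For the pulse network we use a stricter error $D(W)$: the number of neurons whose state differs from $x^1$, divided by $aN$. It satisfies $d\le2D+\pi/Q+o(1)$.

As in Ref. [3], the limit $N\to\infty$ is taken first. The symbol $o(1)$ and the abbreviation "whp" (with probability tending to one) refer to this limit. A cue is *recalled* if, for every $\epsilon>0$, the error is whp at most $\epsilon$ at all times $t\ge1$, once $a$ is small enough (for pulses, once $Q$ is large enough). We write $\alpha_c\simeq F$ if the target, used as its own cue, is recalled at $\alpha=\gamma F$ for every $\gamma<1$ and for no $\gamma>1$. By Chernoff's bound, whp every neuron is active in $aP+O(N^{2/3})$ patterns and every pair in $a^2P+O(N^{2/3})$.

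First, we determine the capacity of the pulse network. Put $\Lambda=\ln(Q/a)$.

**Theorem 1.** *Let $\alpha=\gamma\ln Q/(a\Lambda)$.*

*(i) Let $0<H<m\le1$, $q\ge m$ and $\gamma\max(1,q)<H^2$. Let the cue consist of $(m+o(1))aN$ spikes of $x^1$ and $(q-m+o(1))aN$ spikes of neurons outside $\mathcal A$, chosen independently of the other patterns and of the draw of the lags. There is $Q_0=Q_0(H,\gamma,m,q)$ such that, for all $Q\ge Q_0$ and all $a\in(0,1]$, the rule (5) gives whp*

$$D(W(t))\le\Lambda^{-5}\quad\text{for all }t\ge1 .$$

*(ii) If $\gamma>1$, there is $\epsilon>0$ such that the following holds whp for all large $Q$ and all $a$. For every choice of lags and thresholds, the error after one update from a stored pattern, averaged over the patterns, exceeds $\epsilon$.*

Since $H$ may be taken close to 1, the theorem gives

$$\alpha_c\simeq\frac{\ln Q}{a\ln(Q/a)}\qquad(Q\to\infty,\ \text{uniformly in }a).\tag{6}$$

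The difficulty is that the lags are dependent, nonlinear functions of the patterns, and the errors made during recall depend on all of them. We will reveal the patterns one at a time and apply the following estimate at each step. Here $\|\cdot\|$ is the operator norm.

**Lemma 1.** *Let $y_i$ and $y'_j$ be independent random variables, at most $N$ of each kind. Suppose that $f_{ij}(y_i,y'_j)$ has mean zero in each argument separately, that $|f_{ij}|\le B_{ij}\le R/N$, and that $\|B\|\le1/8$. Then*

$$\ln E\,e^{\sum f_{ij}}\le16\sum Ef_{ij}^2+64R^4/N .$$

*Proof.* Symmetrizing in $y$ and then in $y'$ bounds the expectation by $E\exp(4\sum\varepsilon_i\varepsilon'_jf_{ij})$, with independent random signs. Replacing the signs by standard Gaussians can only increase it. Integrating them out gives $E\det(1-16f^Tf)^{-1/2}$, which is at most $E\exp(16\sum f_{ij}^2)$ because $\|f\|\le\|B\|\le1/8$. Changing one variable changes $\sum f_{ij}^2$ by at most $R^2/N$. The bounded-differences inequality completes the proof. ∎

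*Proof of Theorem 1(i).* Choose $\eta>0$ with $m>H+2\eta$ and $\sqrt{\gamma\max(1,q)}<H-\eta$. Put $k=\lfloor\Lambda^{-5}aN\rfloor$, and note that $\gamma<1$ and $J^2=\gamma Q/(2\Lambda aN)$.

*Step 1: weak dependence of the lags.* The vector with components $\sum_\mu A_i^\mu A_j^\mu\Gamma(x_i^\mu-x_j^\mu-\beta)$, $\beta\in\mathbb Z_Q$, is a sum of $P$ independent, identically distributed, centered terms. The law $p_{ij}$ is a fixed continuous function of this vector divided by $\sqrt P$. Vectors belonging to different unordered pairs are uncorrelated, as one sees by averaging over the slot of a neuron that lies in only one of the pairs. By the central limit theorem they are asymptotically independent. Each lag is uniform by symmetry, so for distinct $i,i',j,j'$ and any slots $z_1,\dots,z_4$,

$$E\big[\Gamma(z_1-\beta_{ij})\Gamma(z_2-\beta_{i'j})\Gamma(z_3-\beta_{ij'})\Gamma(z_4-\beta_{i'j'})\big]\to0 .\tag{7}$$

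*Step 2: the first update.* Condition on $x^1$, the cue and a typical $X_i$. The lags $\beta_{ij}$, $j\ne i$, are then independent. They are uniform unless both $i$ and $j$ lie in $\mathcal A$. In that case $\beta_{ij}$ equals $x_i^1-x_j^1$ with some probability $p$, and its other values are equally likely.

Suppose that the pair shares $\nu=(1+o(1))a^2P$ patterns. Their slot differences are independent and uniform, and the rule treats them symmetrically. By shift symmetry, fixing the first difference does not affect $p$. Therefore

$$p=\frac1\nu E\sum_\beta p_{ij}(\beta)n_{ij}(\beta)\ge\frac1\nu\Big(E\max_\beta n_{ij}(\beta)-\frac{\ln Q}{\lambda}\Big)=\frac1Q+\frac{g_Q-1+o(1)}{\sqrt{a^2PQ}} .$$

The inequality holds because the entropy of $p_{ij}$ is at most $\ln Q$. The last step is the multinomial central limit theorem, with $g_Q\sim\sqrt{2\ln Q}$ the expected maximum of $Q$ standard Gaussians. Atypical values of $\nu$ have superpolynomially small probability.

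For $i\in\mathcal A$ and large $Q$, the conditional mean of $I_i(x_i^1)$ is thus at least

$$m(g_Q-1)/\sqrt{2\ln Q}-o(1)>H+2\eta .$$

At all other slots, and for $i\notin\mathcal A$, the conditional mean is at most zero.

Let $\zeta_i(\phi)$ be $I_i(\phi)$ minus this mean. Given also $X_{i'}$, the contributions of different $j\ne i,i'$ to $(\zeta_i,\zeta_{i'})$ are independent and of size $O(J)$. The conditional mean of $\Gamma(z_1-\beta_{ij})\Gamma(z_2-\beta_{i'j})$ tends to zero in mean square. Indeed, its mean square is of the form (7), and fixing $x^1$ changes each $p_{ij}$ by only $O(\lambda)$. Hence $\zeta_i$ and $\zeta_{i'}$ converge to independent centered Gaussian vectors, whose components have variance at most $\gamma q/(2\Lambda)$.

Call $i$ *bad* if $\max_\phi\zeta_i(\phi)\ge H-\eta$, or if $i\in\mathcal A$ and $\zeta_i(x_i^1)\le-\eta$. By Chebyshev's inequality, the number of bad neurons is whp at most

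$$aN\Big(e^{\Lambda-(H-\eta)^2\Lambda/(\gamma q)}+e^{-\eta^2\Lambda/(\gamma q)}+o(1)\Big)\le k/2\tag{8}$$

for large $Q$. Every other neuron has input above $H+\eta$ at its correct slot, if it has one, and below $H-\eta$ at every wrong slot. The same statement holds with $x^1$ itself as the cue.

*Step 3: the effect of any small set of spikes.* Let $\mathbf G$ be the $NQ\times NQ$ matrix with entries $\Gamma(x-y-\beta_{ij})$ in row $(i,x)$ and column $(j,y)$, and zero when $i=j$. Identify a state with the indicator vector of its spikes. We claim that whp

$$|Ju^T\mathbf Gv|\le\eta k/16\quad\text{for all states }u,v\text{ with at most }k\text{ spikes}.\tag{9}$$

Split the neurons at random into two groups, and restrict $u$ to one group and $v$ to the other. This divides the bilinear form by 4 on average. It therefore suffices to prove the bound $\eta k/64$ when $u$ and $v$ have disjoint supports $S$ and $T$.

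Let $\mathcal F_\mu$ be generated by all the amplitudes and by the slots of the first $\mu$ patterns. Put $\mathbf G_\mu=E[\mathbf G|\mathcal F_\mu]$, so that $\mathbf G_0=0$. By (7),

$$E\|\mathbf G\|^4\le E\operatorname{tr}(\mathbf G\mathbf G^T)^2=o(N^4).$$

Let $\tau$ be the first $\mu\le P$ with $\|\mathbf G_\mu\|>a^2k/Q$. Doob's inequality for the submartingale $\|\mathbf G_\mu\|$ shows that whp $\tau=\infty$. We also restrict to amplitudes for which no pair shares more than $2a^2P$ patterns. Neither event depends on $u$ or $v$.

Now fix $u,v$, with slots $u_i,v_j$. For $i\in S$ and $j\in T$, put $r_{ij}^\mu=\Pr(\beta_{ij}=u_i-v_j|\mathcal F_\mu)$. The array $r_{ij}^\mu-1/Q$ is a submatrix of $\mathbf G_\mu$. For $\mu<\tau$ we therefore have

$$\|r^\mu\|\le\frac{2k}Q,\qquad \sum_{ij}A_i^{\mu+1}A_j^{\mu+1}r_{ij}^\mu\le\frac1Q\Big(\sum_{ij}A_i^{\mu+1}A_j^{\mu+1}+a^2k^2\Big).\tag{10}$$

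The increment $\Delta_{ij}=r_{ij}^{\mu+1}-r_{ij}^\mu$ vanishes unless both neurons are active in pattern $\mu+1$. If they are, then given $\mathcal F_\mu$ it is a centered function of $z=x_i^{\mu+1}-x_j^{\mu+1}$. It thus has mean zero in each of the two slots separately.

With $\ell=e^\lambda-1$, adding one count at $z$ changes $p_{ij}(b)$ by

$$\ell\,p_{ij}(b)\,\frac{\delta_{z,b}-p_{ij}(z)}{1+\ell p_{ij}(z)} .$$

The absolute values of these changes sum over $z$ to at most $2\ell p_{ij}(b)$. Averaging over the later patterns and centering in $z$, we obtain $\sum_z|\Delta_{ij}(z)|\le5\lambda r_{ij}^\mu$ for large $N$. Consequently

$$|\Delta_{ij}|\le5\lambda r_{ij}^\mu,\qquad E[\Delta_{ij}^2|\mathcal F_\mu]\le25\lambda^2A_i^{\mu+1}A_j^{\mu+1}r_{ij}^\mu/Q .\tag{11}$$

Apply Lemma 1 to $f_{ij}=\pm\Lambda^2J\Delta_{ij}$ with $B=5\Lambda^2J\lambda r^\mu$. Since $J\lambda\le Q\sqrt\Lambda/(aN)$, the entries of $B$ are $O(1/N)$, and (10) gives $\|B\|\le10\Lambda^{-5/2}\le1/8$. By (10) and (11), the conditional variances summed over all $\mu<\tau$ are at most

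$$\Lambda^4J^2\cdot\frac{25\lambda^2}{Q}\cdot\frac{3a^2Pk^2}{Q}=\frac{75\gamma}{2}\,\Lambda^3(\ln Q)^2\frac{k^2}{aN}\le38k .$$

The remainders $64R^4/N$ sum to $O(1)$.

It remains to draw the lags. Given $\mathcal F_P$, the indicators of $\beta_{ij}=u_i-v_j$ are independent Bernoulli variables. If $\tau=\infty$, they add at most $\Lambda^4J^2\sum r_{ij}^P\le2\Lambda^4J^2k^2/Q\le k$ to the logarithm of the exponential moment.

The exponential supermartingale stopped at $\tau$ now gives

$$\Pr\big(|Ju^T\mathbf Gv|>\eta k/64,\ \tau=\infty\big)\le2\exp\big(-\eta\Lambda^2k/64+609k+O(1)\big).$$

There are at most $(eNQ/k)^{2k}\le e^{4k\Lambda}$ pairs $u,v$. For large $Q$ the union bound proves (9).

*Step 4: all later updates.* Let $v$ have at most $k$ spikes. At most $k/8$ neurons receive from $v$ an input of $\eta/2$ or more at some slot. Otherwise up to $k$ of them, with these slots, would form a state $u$ violating (9). The same holds for inputs of $-\eta/2$ or less.

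A state that differs from $x^1$ at no more than $k$ neurons arises from $x^1$ by removing at most $k$ spikes and adding at most $k$. Its inputs therefore differ from those produced by $x^1$ by less than $\eta$, except at $k/2$ neurons at most. Adding the bad neurons of (8), we see that the next state again has at most $k$ errors. By Step 2 the cue enters this invariant set in one update. ∎

*Proof of Theorem 1(ii).* Fix $i$ and condition on the data of the other neurons. There are at most $Q^N$ choices of lags and $2NQ+2$ inequivalent thresholds for neuron $i$. Each choice produces a sequence of $P$ outputs that does not depend on $X_i$.

At most $(eQ/(\epsilon a))^{\epsilon aP}\le e^{aP(\epsilon\Lambda+1)}$ sequences differ from a given one in $\epsilon aP$ places or fewer. Each sequence with at least $(1-\epsilon)aP$ spikes equals $X_i$ with probability at most $e^{-(1-\epsilon)aP\Lambda}$. The probability that $X_i$ has this many spikes and some choice makes at most $\epsilon aP$ errors is therefore at most

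$$(2NQ+2)\,Q^N\exp\{-aP[(1-2\epsilon)\Lambda-1]\}.$$

Since $aP\Lambda=\gamma N\ln Q$, this is exponentially small in $N$ when $\gamma(1-2\epsilon-1/\Lambda)>1$. A union bound over $i$ finishes the proof. ∎

Next, we show that the sinusoidal network cannot match (6), although its couplings are complex numbers of unlimited precision. We use two published results.

The first is the relative Vapnik–Chervonenkis inequality [18]. Take $P$ independent samples and a class of sets of VC dimension at most $V\le P$. Except with probability $4(2eP/V)^Ve^{-Pt^2/4}$, every set in the class has probability $\rho$ and empirical frequency $\hat\rho$ satisfying $\rho-\hat\rho\le t\sqrt\rho$. This implies $\rho\le2\hat\rho+t^2$.

The second concerns an $n\times N$ matrix with independent, identically distributed, bounded, centered complex entries of variance $a$. If $n/N$ tends to a positive constant, its norm is whp [19]

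$$(1+o(1))\sqrt a\,(\sqrt n+\sqrt N).\tag{12}$$

**Theorem 2.** *Let $0<m\le1$ and $\alpha=\gamma/(aL)$ with $\gamma>m$. In (2), let the couplings and individual thresholds $H_i>0$ be arbitrary functions of the patterns. After learning, form a cue from each pattern by keeping each spike independently with probability $m$. Let $\mathcal E$ be the number of missed and false spikes after one update, summed over the patterns and divided by $aNP$. Then*

$$\liminf_{a\to0}\ \liminf_{N\to\infty}E\,\mathcal E\ge1-m/\gamma .$$

The error $\mathcal E$ ignores phases and is at most $1/a$. Recall would therefore force its mean to be small. Taking $m=1$, we see that no learning rule exceeds $1/(aL)$.

*Proof.* Fix a neuron, rescale its threshold to 1, and let $c$ be its row of couplings. It is active in $n=(1+o(1))aP$ patterns, which we call its own. If it fires for more than $3aP$ cues, it makes at least $aP$ errors. Suppose that it does not.

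Apply the VC inequality to the half-spaces $\{\operatorname{Re}c\cdot y\ge1\}$, with $V=2N$ and $t^2=16\ln(e\alpha)/\alpha$. For small $a$, it shows whp that a fresh cue $y$ falls in this half-space with probability at most $aL^3/2$. The terms $c_jy_j$ are independent and symmetric, so for every index set $S$,

$$\Pr\Big(\operatorname{Re}\sum_{j\in S}c_jy_j\ge1\Big)\le aL^3 .\tag{13}$$

Fix a small $\epsilon$, and then a much smaller $\kappa$. Divide the indices into

$$S_1=\{|c_j|>\kappa\},\qquad S_2=\{a^2<|c_j|\le\kappa\},\qquad S_3=\{|c_j|\le a^2\},$$

and put $v_s=ma\sum_{j\in S_s}|c_j|^2$. For small $a$, we claim that

$$ma|S_1|\le\epsilon,\qquad v_2\le\epsilon^3,\qquad v_3\le(1+\epsilon)/L .\tag{14}$$

If the first bound fails, take $\lceil\epsilon/(ma)\rceil$ indices from $S_1$ and let $r=\lceil2/\kappa\rceil$. Consider the event that exactly $r$ of them fire, each with $\operatorname{Re}c_jy_j\ge|c_j|/2$. As $a\to0$, its probability tends to $e^{-\epsilon}(\epsilon/3)^r/r!>0$, contradicting (13).

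For $S_2$ and $S_3$, the Berry–Esseen theorem bounds the left side of (13) from below by

$$\bar\Phi\big(\sqrt{2/v_s}\big)-\sqrt{2/v_s}\,\max_{j\in S_s}|c_j| ,$$

where $\bar\Phi$ is the Gaussian tail. If $v_2>\epsilon^3$, this exceeds a positive constant. If $v_3>(1+\epsilon)/L$, it is at least of order $a^{1/(1+\epsilon)}/\sqrt L$. Both contradict (13), which proves (14).

Let $\Xi$ and $Y$ be the matrices whose rows are the neuron's own patterns and their cues, with the neuron itself omitted. The following hold whp and do not involve $c$:

- Every column of $\Xi$ has at most $2an$ nonzero entries, and every column of $Y$ at most $2man$.
- The off-diagonal entries of $Y^*Y/n$ are uniformly $o(1)$.
- By (12), $\|\Xi\|^2\le(1+\epsilon)aN$, because $n/N\to\gamma/L$ is small.

The set $S_1$ then contributes to at most $2\epsilon n$ of the own cues. By (14), $|S_2|$ is bounded independently of $N$, so $\|Yc_{S_2}\|_2^2\le3\epsilon^3n$. Its contribution reaches $\epsilon$ for at most $3\epsilon n$ cues.

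For the remaining part, write $Yc_{S_3}=m\Xi c_{S_3}+z$. Given the patterns, $E\|z\|_2^2\le2nv_3$. When (14) holds and $a$ is small, on average at most $\epsilon n$ entries of $z$ reach modulus $\epsilon$. Moreover,

$$\|m\Xi c_{S_3}\|_2^2\le(1+\epsilon)^2mN/L=(1+\epsilon)^2(m/\gamma+o(1))\,n .$$

Apart from the exceptions just counted, the neuron fires only if the corresponding entry of $m\Xi c_{S_3}$ has modulus at least $1-2\epsilon$. On average it thus fires for at most $(m/\gamma+O(\epsilon))n$ of its own cues and misses the others. Summing over the neurons and letting $\epsilon\to0$ gives the result. ∎

Finally, we return to the Hebbian network and determine its capacity together with its basin of attraction.

**Theorem 3.** *Consider (2) and (4) with $0<H<1$ and $\alpha=\gamma/(aL)$. Fix $\eta,\epsilon,q_0>0$ and $K>\max(1,q_0)$. Let $\mathcal B\supset\mathcal A$ be a set of at most $KaN$ neurons, chosen independently of the other patterns. For all small $a$, the following hold whp.*

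*(i) If $\gamma\max(1,q_0)<H^2$, every cue supported in $\mathcal B$ with $q\le q_0$ and $m\ge H+\eta$ satisfies $d(W(t))\le\epsilon$ for all $t\ge1$.*

*(ii) If $\gamma q_0<H^2$, every cue supported in $\mathcal B$ with $q\le q_0$ and $m\le H-\eta$ satisfies $q(W(t))\le\epsilon$ for all $t\ge1$.*

*(iii) If $\gamma q_0>H^2$, every initial state with $q_0\le q\le K$ satisfies $\max\{q(W(t)),q(W(t+1))\}>K$ for all $t\ge0$.*

The three cases are recall, extinction and runaway activity. Within $\mathcal B$, the cue may be chosen with full knowledge of the couplings. When $\gamma>H^2$, part (iii) with $q_0<1$ shows that no orbit is close to the pattern at two consecutive times. Hence

$$\alpha_c\simeq\frac{H^2}{a\ln(1/a)},\tag{15}$$

and, for cues with $q\le1$, the critical overlap equals $H$ at every load below saturation.

*Proof.* Let $Z$ be the part of $C$ due to the patterns $\mu\ge2$. Call $u$ an *$r$-vector* if $|u_i|\le1$ and at most $raN$ entries are nonzero.

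*Step 1: a tail bound.* Fix $r,r',y,\sigma,\epsilon'>0$ with $\sigma r'\le1/4$. For small $a$ and large $N$, we show that any fixed $r$-vector $u$ and $r'$-vector $v$ with disjoint supports satisfy

$$\Pr(\operatorname{Re}u^*Zv\ge yaN)\le\exp\{-aNL(\sigma y-\gamma\sigma^2rr'/4-\epsilon')\}.\tag{16}$$

Put $t=\sigma L/(aN)$. One pattern contributes $X=t\operatorname{Re}U\bar V$ to $\sigma L\operatorname{Re}u^*Zv$, where $U=u^*\xi^\mu$ and $V=v^*\xi^\mu$. Suppose that this pattern has $n_u$ and $n_v$ active neurons in the two supports. The inequality $Ee^{x\cos\theta}\le e^{x^2/4}$ and a Gaussian integration give, for the averages over the phases,

$$Ee^{w|V|^2}\le(1-wn_v)^{-1},\qquad Ee^X\le(1-t^2n_un_v/4)^{-1},$$

whenever the brackets are positive. Whp $n_u\le(r+o(1))a^2N$ and $n_v\le(r'+o(1))a^2N$.

To control the complementary event, note that $2t|V|\le L/2$ always. Averaging over both amplitudes and phases in $U$, with $Ee^{x\cos\theta}\le1+x^2e^x/4$, gives

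$$Ee^{2X}\le E\exp\big(raN\sqrt a\,t^2|V|^2\big)\le\big(1-rr'\sqrt a\,\sigma^2L^2\big)^{-1}\le2 .$$

By the Cauchy–Schwarz inequality, $Ee^X\le(1-\sigma^2L^2a^2rr'/4)^{-1}+o(1)$. Raising this to the power $P$ and applying Markov's inequality yields (16).

*Step 2: uniform bounds.* Choose $\delta$ small, depending on the fixed parameters but not on $a$. Then whp, for all $u,v$ of the types listed and a constant $K'$,

$$\frac{|u^*Zv|}{aN}\le\begin{cases}\delta(\sqrt{\gamma r}+\eta)&u\text{ an }r\text{-vector in }\mathcal B\ (r=q_0\text{ or }K),\ v\text{ a }\delta\text{-vector outside }\mathcal B,\\ \eta\delta&u,v\text{ any }\delta\text{-vectors},\\ \delta&u,v\text{ any }K\text{-vectors in }\mathcal B,\\ K'&u,v\text{ any }K\text{-vectors}.\end{cases}\tag{17}$$

To see this, note that the unit disc lies in the convex hull of the $n_0$th roots of unity dilated by $\sec(\pi/n_0)$. By bilinearity, we may restrict the nonzero entries to these roots, at the cost of a factor arbitrarily close to 1. There remain $e^{O(aN)}$ vectors in $\mathcal B$, and $e^{raN(L+O(1))}$ $r$-vectors in all, with constants independent of $a$. Overlapping supports cost a factor 4, by the random splitting used for (9).

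The union bound now succeeds with the following choices in (16).

- First line: $y=\delta(\sqrt{\gamma r}+\eta/2)$ and $\sigma=2y/(\gamma r\delta)$. The rate $\sigma y-\gamma\sigma^2rr'/4$ exceeds $\delta$.
- Second line: $y=\eta\delta/8$ and $\sigma=\delta^{-1/2}$. The rate exceeds $2\delta$.
- Third line: $y=\delta/8$ and $\sigma$ small. The rate is positive.
- Fourth line: $\sigma=1/(4K)$ and $y$ large. The rate exceeds $2K$.

*Step 3: parts (i) and (ii).* In case (i), increase $q_0$ if necessary so that $q_0>1$, keeping $\gamma q_0<H^2$ and $q_0<K$. Decrease $\eta$ so that $\sqrt{\gamma q_0}+2\eta<H$ and $H+\eta<1$. Consider a state $W$ with at most $q_0aN$ spikes in $\mathcal B$ and at most $\delta aN$ outside. With $M=\xi^*W/(aN)$, the field is

$$h_i=M\xi_i+(ZW)_i+O(1/N),$$

and it equals $(ZW)_i$ outside $\mathcal A$.

Suppose that $\lfloor\delta aN\rfloor$ neurons outside $\mathcal B$ fire next, and let $u$ be their new state. Then (17) gives

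$$H\lfloor\delta aN\rfloor\le\operatorname{Re}u^*ZW\le\delta aN(\sqrt{\gamma q_0}+2\eta),$$

which is impossible. Inside $\mathcal B$, (17) gives $\sum_{i\in\mathcal B}|h_i-M\xi_i|=O(\delta)aN$. All but $O(\sqrt\delta)aN$ of these neurons therefore have $|h_i-M\xi_i|\le\sqrt\delta$.

If $|M|\ge H+\eta$, the next state has $d=O(\sqrt\delta)$. If $|M|\le H-\eta$, it has $q=O(\sqrt\delta)$. For small $\delta$, the new state satisfies the same hypotheses as $W$ in either case. Induction proves (i) and (ii).

*Step 4: part (iii).* Choose $H'>H$ and a large $R$ with $H'^2<(1-4/R)\gamma q_0$. Fix a deterministic state $W$ with support $T$ and $q_0\le q\le K$, and put $V_\mu=\xi^{\mu*}W$. We have $E|V_\mu|^2=a|T|$ and $E|V_\mu|^4\le3(a|T|)^2$. By Hoeffding's inequality, the terms with $|V_\mu|^2\le Ra|T|$ satisfy $\sum|V_\mu|^2\ge(1-4/R)a|T|P$, except with probability $e^{-2P/R^4}$.

Given the $V_\mu$, the fields $h_i=\sum_\mu\xi_i^\mu V_\mu/(aN)$ for $i\notin T$ are independent. The retained terms contribute to $\operatorname{Re}h_i$ an asymptotically Gaussian variable of variance at least $(1-4/R)\gamma q_0/(2L)$. The other terms are independent of these and symmetric. Hence $\Pr(|h_i|\ge H')\ge8a^{1-2c}$ for some $c>0$ and all small $a$. By Chernoff's bound, at least $2a^{1-2c}N$ fields reach $H'$, except with probability $e^{-a^{1-2c}N/2}$.

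Both failure probabilities allow a union bound over the $e^{O(aNL)}$ states whose phases are multiples of $2\pi/\lceil a^{-2}\rceil$. By (12), $\|C\|\le1/a$ whp. Rounding the phases of a general state therefore changes $h$ by $O(a^3)N$ in squared norm. It follows that whp every state with $q_0\le q\le K$ satisfies

$$\sum_i(|h_i|-H)_+\ge a^{1-c}N .\tag{18}$$

We conclude with the usual Lyapunov function for parallel dynamics [20] (compare Ref. [5]),

$$\mathcal L(W,W')=H\|W\|_1+H\|W'\|_1-\operatorname{Re}W'^*CW .$$

It is symmetric in its arguments, and the update minimizes it over $W'$. Hence

$$\mathcal L_t=\mathcal L(W(t),W(t+1))=H\|W(t)\|_1-\sum_i(|h_i(t)|-H)_+$$

does not increase. By (18), $\mathcal L_t\le(K-a^{-c})aN$ for all $t$. If $W(t)$ and $W(t+1)$ both had activity at most $K$, the last line of (17) would give $\mathcal L_t\ge-(K'+K^2+1)aN$. This is a contradiction for small $a$. ∎

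As $H\to1$, the capacity (15) reaches the bound of Theorem 2. For a partial cue with $q=m<1$, the bound $\gamma=m$ is reached with threshold control of the kind proposed in Refs. [4,21]. One applies Step 3 with a threshold just below $m$ for the first update, and with a threshold close to 1 afterwards. The Hebbian rule is thus asymptotically optimal among all sinusoidal couplings, at every cue size.

In conclusion, the $1/(a|\ln a|)$ law of oscillator networks is a consequence of their sinusoidal coupling. A network with equal synaptic strengths and one learned delay of $\log_2Q$ bits per synapse has capacity $\ln Q/[a\ln(Q/a)]$. This equals $1/(2a)$ for $Q\approx1/a$, and tends to $1/a$ when $\ln Q\gg\ln(1/a)$. It recalls from partial cues of any overlap above $H$, as the Hebbian network does.

The price is temporal precision, since the useful spikes of the cue must be accurate to $1/Q$ of a period. Our results are asymptotic and concern parallel updating. They show that orbits stay near the pattern, and do not assert convergence to a fixed point. The upper bounds use the first update, so they leave open schemes that reach the pattern only after a long excursion. How much of the gain survives at moderate $Q$, or with spike jitter in continuous time, remains to be determined.

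---

[1] C. M. Gray, P. König, A. K. Engel and W. Singer, Nature **338**, 334 (1989).

[2] A. J. Noest, Europhys. Lett. **6**, 469 (1988).

[3] T. Aoyagi and M. Nomura, arXiv:cond-mat/9812198.

[4] M. Nomura and T. Aoyagi, arXiv:cond-mat/0004278.

[5] E. P. Frady and F. T. Sommer, arXiv:1901.07718.

[6] M. V. Tsodyks and M. V. Feigel'man, Europhys. Lett. **6**, 101 (1988).

[7] E. Gardner, J. Phys. A **21**, 257 (1988).

[8] Y. Feng and N. Brunel, arXiv:2112.06711.

[9] V. Gripon, J. Heusel, M. Löwe and F. Vermet, arXiv:1512.08892.

[10] M. Löwe and F. Vermet, arXiv:2603.26217.

[11] P. Baldi and R. Vershynin, arXiv:2102.10148.

[12] W. Gerstner, R. Ritz and J. L. van Hemmen, Biol. Cybern. **69**, 503 (1993).

[13] E. M. Izhikevich, Neural Comput. **18**, 245 (2006).

[14] W. Maass and M. Schmitt, Inf. Comput. **153**, 26 (1999).

[15] S. Miyoshi and M. Okada, arXiv:cond-mat/0305517.

[16] A. Giorlandino, S. Goldt and A. Maillard, arXiv:2605.10795, and the work of Barnfield *et al.* discussed there.

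[17] C. M. Newman, Neural Networks **1**, 223 (1988); J. Komlós and R. Paturi, *ibid.* **1**, 239 (1988).

[18] M. Anthony and J. Shawe-Taylor, Discrete Appl. Math. **47**, 207 (1993).

[19] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. (Springer, 2010), Chap. 5.

[20] E. Goles and J. Olivos, Discrete Math. **30**, 187 (1980).

[21] S. Amari, Neural Networks **2**, 451 (1989).
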